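\documentclass{llncs}
\usepackage{amsmath,amssymb}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}
\title{Polynomial-Time Sampling of Sparse Exponential Random Graphs and its
Application to Networks with Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give an algorithm that samples from a sparse exponential random graph model
(ERGM), and approximates its normalizing constant, in polynomial time and with
error $n^{-c}$ for any fixed $c$. The features may be arbitrary functions of
bounded-radius neighborhoods. We assume only a stability condition, whose simplest
form says that adding an edge multiplies the weight of a graph by $O(1/n)$. The
algorithm needs no high-temperature hypothesis, and it works at phase transitions
where every Markov chain that toggles one edge at a time takes exponential time.
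The general form of the condition admits graphs with linearly many triangles. We
apply it to the standard model of triadic closure, based on geometrically weighted
shared partners, with a penalty on two-edge paths. We determine the coefficients
for which this model is sparse and sample from it for all of them. We also locate
the window in which it is both sparse and clustered, and show that without the
penalty it degenerates in that window.
\end{abstract}

\section{Introduction}

An \emph{exponential random graph model} (ERGM)~\cite{FS,WP} is specified by
statistics $f_i$ of a graph, called \emph{features}, and real coefficients
$\theta_i$. It gives each graph $G$ on a fixed set of $n$ vertices the probability
$$\Pr(G)=\frac{w(G)}{Z},\qquad w(G)=\exp\sum_i\theta_if_i(G),\qquad Z=\sum_G w(G).$$
To simulate the model one must draw graphs from this distribution, and to evaluate a
likelihood one must know $Z$. Both tasks are usually attempted with a Markov chain
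that toggles one edge at a time~\cite{Sni}. Eppstein and Spiro~\cite{ES} made the
steps of such a chain fast, by maintaining all three-vertex subgraph counts in time
proportional to the $h$-index of the graph. Later data structures handle larger
subgraphs~\cite{EGST,HHH}. These results do not bound the number of steps, and that
number can be exponential. In this paper we address the sampling problem itself.

Social networks typically have small average degree and many triangles. To keep the
average degree bounded as $n$ grows, the edge coefficient is taken to be
$-\ln n+O(1)$~\cite{KHM}. Short cycles then need a reward of order $\ln n$ if they
are to be common~\cite{KK}. A reward proportional to the number of triangles
concentrates the model on unrealistic graphs, a failure known as \emph{degeneracy}.
Snijders, Pattison, Robins and Handcock~\cite{SPRH} therefore proposed rewarding
each edge by a bounded function of the number of triangles that contain it. Their
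statistic, now called \emph{geometrically weighted edgewise shared
partners}~\cite{Hun}, has become the usual way to model triadic closure.

Most rigorous work on ERGMs concerns graphs with $\Theta(n^2)$ edges. For that
regime Chatterjee and Diaconis~\cite{CD} found the leading term of $\ln Z$. When the
subgraph coefficients are nonnegative, Bhamidi, Bresler and Sly~\cite{BBS} showed
that local chains mix rapidly at high temperature and exponentially slowly at low
temperature. Bresler, Nagaraj and Nichani~\cite{BNN} showed how to sample within
each dominant noncritical phase. At lower densities, Cook and Dembo~\cite{CoD}
described the typical structure of models with polynomially large degrees, and
Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS} gave samplers for random
triangle-free graphs. Chakraborty, van der Hofstad and den Hollander~\cite{CHH}
obtained sparse graphs with many triangles by rewarding the number of vertices that
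lie in triangles. On the negative side, Bannister, Devanny and Eppstein~\cite{BDE}
proved that sampling is NP-hard if each pair of vertices may have its own large
coefficient. We know of no earlier polynomial-time sampler for a general class of
ERGMs with bounded average degree and interactions of arbitrary strength.

Our hypothesis is stated in terms of \emph{blocks}, the clusters of edges that are
tied together by short cycles. A block with $j$ vertices can be placed in
$\Theta(n^j)$ ways, so a weight of order $n^{1-j}$ per copy produces linearly many
copies. We call a model \emph{stable} if no block ever contributes more than this.
When blocks are single edges, stability says that adding an edge increases $\ln w$ by
at most $-\ln n+O(1)$. It is a one-sided relative of the stability condition of
Schweberger~\cite{Sch}.

Our main result, Theorem~\ref{thm:main}, is a polynomial-time algorithm that samples
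from any stable model with local features and blocks of bounded size, and
approximates $Z$. It imposes no bound on the degrees, and it permits vertex
attributes and coefficients of either sign. The exponent of the running time depends
on the model and is in general very large, so the result establishes tractability
and does not supply a practical method.

We then analyze the shared partner model with a penalty on two-edge paths. There is
an explicit constant $\tau$, equal to $1/3$ for commonly used settings, such that the
model is sparse exactly when its shared partner coefficient is at most
$\tau\ln n+O(1)$. Our algorithm covers this entire range. Within the range, the model
has linearly many triangles exactly when the coefficient is $\tau\ln n+O(1)$.

The closest earlier technique is the colored configuration model of Bordenave and
Caputo~\cite{BC}, which generates bounded-degree graphs with prescribed tree
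neighborhoods. Our gluing argument is theirs, and for bounded degrees and few short
cycles a sampler could be assembled from their work. Building clustered graphs from
small subgraphs is the idea of~\cite{BJR,KN}. Isolating high-degree vertices in
components of logarithmic size is familiar from sampling spins on a given random
graph~\cite{DFFV,MS}. Our additions are a dynamic program over such components when
the graph itself is the unknown, an exact correction for short cycles, and the
analysis of shared partners.

\section{Local Weights and Stable Blocks}
\label{sec:model}

We are given a set $V$ of $n$ vertices, each having a \emph{type} from a fixed finite
set. We write $e(G)$ and $p_2(G)$ for the numbers of edges and two-edge paths of a
graph $G$. Let $B_r(G,v)$ be the subgraph induced by the vertices within distance $r$
of $v$, with its types, rooted at $v$ and taken up to isomorphism. A weight $w$ is
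\emph{local} if, for a constant $r$,
$$w(G)=\prod_v\psi\bigl(B_r(G,v)\bigr).$$
The function $\psi\ge0$ may depend on $n$, and we assume that it can be evaluated in
time polynomial in $n$ and the size of its argument. Counts of fixed connected
subgraphs, degree statistics, shared partner statistics and mixing by type all give
local weights. The formula defines $w$ on graphs with any number of vertices.

Fix a constant $\ell\ge2$. Relate two edges if they lie on a common cycle of length
at most $\ell$, and call the classes of the generated equivalence relation
\emph{blocks}. For a block $K$, let $v(K)$ be the number of vertices that it touches,
and let $G-K$ be $G$ with the edges of $K$ removed. Every cycle of length at most
$\ell$ lies inside one block, so the blocks of $G-K$ are the other blocks of $G$. A
graph is \emph{$k$-bounded} if all its blocks have at most $k$ vertices. We say that
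$w$ is \emph{stable}, with constants $k$ and $C$, if
\begin{equation}\label{eq:stable}
w(G)\le a(K)\,w(G-K),\qquad\text{where }a(K)=Cn^{1-v(K)},
\end{equation}
for every $k$-bounded graph $G$, on any number of vertices, and every block $K$ of
$G$.

Let $Z_k$, assumed positive, be the total weight of the $k$-bounded graphs on $V$,
and let $\mu_k$ be the model restricted to these graphs. For $\ell=k=2$ every graph
is $k$-bounded, so $Z_k=Z$, and~(\ref{eq:stable}) says that adding an edge multiplies
the weight by at most $C/n$. In Section~\ref{sec:esp} we will take $\ell=3$ and prove
that the restriction is negligible.

Stability does not imply rapid mixing. Let $i(G)$ count the isolated vertices, and
consider the stable weight $(8/n)^{e(G)}\exp(4i(G))$. The empty graph has weight
$e^{4n}$. The graphs with $i(G)<n/4$ have total weight $\Omega(e^{4n})$, because
$(1+8/n)^{\binom n2}=\Omega(e^{4n})$ and a binomial random graph of average degree
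$8$ usually has few isolated vertices. The graphs with $|i(G)-n/2|\le2$ have total
weight $O(2^n\cdot e^{2n}\cdot e^n)$. They form a bottleneck, so any chain with this
stationary distribution that toggles one edge per step has mixing time
$\Omega((e/2)^n)$.

Throughout, $c$ is a fixed positive integer, and implicit constants depend on $c$ and
on the constants of the model. We assume that $n$ is large, since small cases can be
solved exhaustively. We describe the algorithm in exact arithmetic. It only adds,
multiplies, divides and compares nonnegative numbers, so floating point arithmetic
with $O(\log n)$-bit mantissas suffices.

\section{Diagrams and Unfolded Weights}
\label{sec:diagrams}

We begin by replacing graphs with objects that are easier to count. A \emph{motif} is
a graph on $\{1,\dots,j\}$, with $2\le j\le k$ and no isolated vertices, whose edges
form a single block. A \emph{diagram} consists of the following:
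\begin{itemize}
\item \emph{Vertex nodes}, each labeled by a type and having some number $d\ge0$ of
\emph{slots}, numbered from $1$ to $d$.
\item \emph{Block nodes}, each labeled by a motif and having one slot for each vertex
of that motif.
\item A perfect matching between the slots of vertex nodes and the slots of block
nodes. We call its pairs \emph{links}, and the two slots of a link \emph{mates}.
\end{itemize}
In a diagram \emph{on $V$}, the vertex nodes are the members of $V$ and the block
nodes have no names. Degrees, distances and cycles refer to the bipartite multigraph
of nodes and links. Each block node determines a \emph{placement} $p$, consisting of
its motif and a map from the $j_p$ vertices of the motif to the vertex nodes. These
maps need not be injective, and placements may be repeated.

A $k$-bounded graph $G$ gives a diagram once we number the vertices of each block and
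the blocks at each vertex. All diagrams obtained in this way have the same underlying
bipartite graph, the \emph{incidence graph} $I(G)$. Put $L=2\max(2r+2,\ell)$, and
call a diagram \emph{treelike} if it has no cycle of length at most $L$, counting two
parallel links as a cycle. Replacing the block nodes of a treelike diagram by their
motifs gives a simple graph whose blocks are exactly those motifs. Indeed, a cycle of
length at most $\ell$ that used more than one motif would give a cycle of length at
most $2\ell$ in the diagram.

To assign a weight to an arbitrary diagram $H$, we unfold it. For a vertex node $v$,
take the tree of non-backtracking walks of length at most $2r+2$ from $v$, and replace
its block nodes by their motifs. Let $\tilde\psi(H,v)$ be the value of $\psi$ on the
$r$-ball around the root of the resulting graph. Define
$$\tilde w(H)=\prod_v\tilde\psi(H,v),\qquad
W(H)=\frac{\tilde w(H)}{\prod_{\text{nodes }u}(\deg u)!}.$$
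If $H$ is treelike and represents $G$, then $\tilde w(H)=w(G)$.

The value $\tilde w(H)$ depends only on the multiset of placements. A multiset with
multiplicities $m_p$ arises from $\prod_{v\in V}(\deg v)!/\prod_p m_p!$ diagrams on
$V$, whose total $W$-weight is therefore
\begin{equation}\label{eq:multi}
\tilde w(H)\prod_p\frac{1}{m_p!\,(j_p!)^{m_p}}.
\end{equation}
A block with $j$ vertices corresponds to $j!$ placements. Hence, if $I(G)$ is
treelike, the diagrams of $G$ have total $W$-weight exactly $w(G)$.

\begin{lemma}\label{lem:lift}
Let $H-b$ be obtained from a diagram $H$ by deleting a block node $b$ of degree $j$,
together with its links and their slots. Then
$\tilde w(H)\le Cn^{1-j}\,\tilde w(H-b)$.
\end{lemma}

\begin{proof}
Free groups are residually finite. So there is a finite group $\Gamma$, with an
element $g_\lambda$ for each link $\lambda$, in which no nonempty reduced word of
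length at most $L$ in these elements is trivial. Form a diagram $\hat H$ with nodes
$(u,x)$, for $u$ a node of $H$ and $x\in\Gamma$. For each link $\lambda$ from a
vertex node $v$ to a block node $u$, join $(v,x)$ to $(u,xg_\lambda)$ in the same
slots. Then $\hat H$ is treelike and has the same unfoldings as $H$, so it represents
a $k$-bounded graph of weight $\tilde w(H)^{|\Gamma|}$. Deleting the $|\Gamma|$ blocks
that lie over $b$ gives a graph of weight $\tilde w(H-b)^{|\Gamma|}$.
Apply~(\ref{eq:stable}) to each deletion and take $|\Gamma|$th roots.
\end{proof}

\section{Cutting Diagrams into Small Pieces}
\label{sec:pieces}

Let $D\ge k$ be a constant, to be chosen in Theorem~\ref{thm:small}, and call a node
\emph{heavy} if its degree exceeds $D$. A link is \emph{light} if neither end is
within distance $L$ of a heavy node. We cut all light links, and call the resulting
connected components \emph{pieces}. A slot of a cut link is a \emph{port}. A diagram
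is \emph{fragmented} if each piece has at most $s_0=\lceil(c+3)\log_2n\rceil$ nodes
and cycle rank at most $c+3$, where the cycle rank is the number of links minus the
number of nodes plus one. Deleting block nodes can only shrink the pieces, so it
preserves this property.

\begin{theorem}\label{thm:small}
There is a constant $D$ such that, for $G$ drawn from $\mu_k$, the incidence graph
$I(G)$ is fragmented with probability at least $1-n^{-c}$.
\end{theorem}

The proof is in Appendix~I. We now show that a piece needs only a constant amount of
information at each port to determine its contribution to $W$. The \emph{$0$-view} of
a slot records its number and the label and degree of its node. Its
\emph{$(i+1)$-view} consists of its $0$-view and the list of $i$-views of the mates
of the other slots of that node. Each view determines all shallower ones. The
\emph{color} of a link is the pair of $L$-views of its two slots. A link is light
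exactly when its color records no degree above $D$, so the number of light colors is
a constant.

We annotate each port with the color of its link. Views can then be computed within a
piece by the same recursion, taking the views of the mate of a port from its
annotation. Consider any connected collection of nodes, links and ports, with the
ports annotated by light colors. We call it a \emph{valid piece} if the computed
$L$-view of each port agrees with its annotation, and no link inside it has a light
computed color. The views determine the unfolding at each vertex node. Thus a valid
piece $P$ has a well-defined weight $W(P)$, the product of the factors of $W$ that
belong to its nodes.

\begin{lemma}\label{lem:glue}
The pieces of any diagram are valid. Conversely, take any collection of valid pieces,
and match all ports of vertex nodes with all ports of block nodes so that matched
ports have equal colors. The resulting diagram $H$ has exactly the given pieces, with
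the given annotations, and $W(H)$ is the product of their weights.
\end{lemma}

\begin{proof}
The first statement follows from the definitions. For the second, we show by
induction on $i\le L$ that the $i$-view of each slot in $H$ equals the one computed
in its piece. This is clear for $i=0$. In the inductive step, the only inputs to the
recursion that could differ are the $i$-views of mates of ports. By induction, the
true $i$-view of such a mate is the one computed in its own piece. By validity this
agrees with the annotation that the two ports share. Thus all colors are as computed,
the light links are exactly the newly formed ones, and the unfoldings are as
computed.
\end{proof}

Let $\tilde Z$ be the sum of $W(H)$ over all fragmented diagrams on $V$. It is
positive, because stability implies that the empty graph has positive weight.

\begin{theorem}\label{thm:dp}
In polynomial time we can compute $\tilde Z$ and generate a fragmented diagram $H$ on
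$V$ with probability $W(H)/\tilde Z$.
\end{theorem}

\begin{proof}
We first list, up to isomorphism, all valid pieces that obey the two size bounds and
have one node chosen as a root. A node with a port has degree at most $D$, so such a
piece has $O(\log n)$ slots. Depth-first search from the root, in slot order, names
its nodes canonically and gives it a canonical code. The search tree, the labels, the
port colors, and the degrees and arrival slots written in unary take $O(1)$ bits per
node and slot. Each of the $O(1)$ non-tree links takes $O(\log\log n)$ bits. The codes
therefore have $O(\log n)$ bits, and we can list the rooted pieces by trying all
strings of this length. Their unfoldings have polylogarithmic size, so we can also
compute their weights.

Let $n_a$ be the number of vertices of type $a$ in $V$. Call a sequence
$P_1,\dots,P_N$ of listed pieces \emph{balanced} if it has $n_a$ vertex nodes of each
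type $a$ and, for each color $\chi$, the same number $m_\chi$ of ports of color
$\chi$ on vertex nodes as on block nodes. There are $\prod_an_a!$ type-preserving
ways to identify its vertex nodes with $V$, and $\prod_\chi m_\chi!$ ways to match
its ports.

By Lemma~\ref{lem:glue}, choosing a balanced sequence, an identification and a
matching is the same as choosing a fragmented diagram on $V$, an ordering of its
pieces and a root in each piece. In a diagram on $V$ each block node is determined by
the mate of its first slot. So the diagram has exactly $N!\prod_i|P_i|$ distinct
orderings and rootings, where $|P|$ is the number of nodes of $P$. It follows that
\begin{equation}\label{eq:dp}
\tilde Z=\prod_an_a!\sum_{\text{balanced }P_1,\dots,P_N}\frac{\prod_\chi m_\chi!}{N!}
\prod_{i=1}^N\frac{W(P_i)}{|P_i|}.
\end{equation}

We evaluate this sum by dynamic programming. The state of a sequence records its
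length, its number of vertex nodes of each type, and its number of ports of each
color on each kind of node. A balanced sequence has at most $Dn$ ports on vertex
nodes, and a piece with no vertex node is a single block node with at least two
ports. Hence all coordinates of the state are $O(n)$. There are constantly many
coordinates, so there are polynomially many states. For each state we compute the sum
of $\prod_iW(P_i)/|P_i|$ over sequences with that state, by conditioning on the last
piece. The remaining factors in~(\ref{eq:dp}) depend only on the state.

To generate $H$, we choose a final state in proportion to its contribution
to~(\ref{eq:dp}) and trace back through the table to choose the sequence. We then
choose the identification and the matching uniformly at random.
\end{proof}

\section{Sampling Graphs}
\label{sec:sampling}

Unfolded weights may be wrong for graphs whose incidence graphs have short cycles. We
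correct for this by generating a treelike part first and adding the remaining blocks
afterwards.

To \emph{split} a multiset of placements, scan it in a fixed order. Keep a placement
if it maps its slots to vertices that are pairwise at distance more than $L$ in the
diagram of the placements kept so far. Otherwise put it in the \emph{surplus}. We
split the set of blocks of a $k$-bounded graph by the same rule. The kept part is
always treelike. Call a placement or block a \emph{candidate} for a treelike diagram
$H_0$ if two of its slots or vertices are at distance at most $L$ in $H_0$, possibly
zero. Every member of the surplus is a candidate for the kept part.

In a fragmented diagram, at most $D^{L+1}s_0$ nodes are within distance $L$ of any
given node. To see this, note that at most $D^{L+1}$ nodes can be reached in $L$
steps without leaving a heavy node. Every other node within distance $L$ lies in the
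piece of a heavy node among these. A motif with $j$ vertices therefore has
$O(n^{j-1}\log n)$ candidate placements. So we may fix $\Lambda=O(\log n)$ such that,
for every fragmented treelike $H_0$,
\begin{equation}\label{eq:cand}
\sum_{\text{candidate blocks }K}a(K)\ \le
\sum_{\text{candidate placements }p}\frac{Cn^{1-j_p}}{j_p!}\ \le\ \Lambda .
\end{equation}

\begin{lemma}\label{lem:compare}
$\tilde Z\le e^\Lambda Z_k$.
\end{lemma}

\begin{proof}
Use~(\ref{eq:multi}) to write $\tilde Z$ as a sum over multisets of placements, and
group the multisets by their kept parts. Each kept part $H_0$ is treelike and
fragmented. Apply Lemma~\ref{lem:lift} to each member of the surplus, and sum over
all multisets of candidates. The group of $H_0$ contributes at most
$$\frac{\tilde w(H_0)}{\prod_{p\in H_0}j_p!}\prod_{\text{candidates }p}\
\sum_{m\ge0}\frac1{m!}\Bigl(\frac{Cn^{1-j_p}}{j_p!}\Bigr)^m
\le e^\Lambda\frac{\tilde w(H_0)}{\prod_{p\in H_0}j_p!}.$$
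Each $H_0$ represents a $k$-bounded graph $G_0$ of weight $\tilde w(H_0)$, and $G_0$
is represented by exactly $\prod_{p\in H_0}j_p!$ sets of placements.
\end{proof}

We can now describe the sampler. It repeats the following trial until one succeeds.
\begin{itemize}
\item Generate a diagram by Theorem~\ref{thm:dp}, and fail unless it is treelike. Let
$G_0$ be the graph that it represents.
\item Form a set $F$ by including each candidate block $K$ independently with
probability $a(K)/(1+a(K))$. Let $G$ be the union of $G_0$ and the members of $F$.
\item Fail unless the blocks of $G$ are those of $G_0$ together with the members of
$F$, and splitting them gives surplus $F$.
\item Succeed, and output $G$, with probability
$$\frac{w(G)}{w(G_0)\prod_{K\in F}a(K)}\cdot
e^{-\Lambda}\prod_{\text{candidates }K}(1+a(K)).$$
\end{itemize}

\begin{theorem}\label{thm:main}
For every stable local weight and every fixed $c$, we can generate a graph whose
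distribution is within total variation distance $n^{-c}$ of $\mu_k$, in expected
polynomial time. In polynomial time we can also compute a number that, with
probability at least $1-2^{-n}$, is within a factor $1\pm n^{-c}$ of $Z_k$.
\end{theorem}

\begin{proof}
A trial takes polynomial time. In its last step the first factor is at most one
by~(\ref{eq:stable}), and the second is at most one by~(\ref{eq:cand}).

Let $\mathcal G$ be the set of $k$-bounded graphs on $V$ whose kept part is
fragmented. Only these graphs can be output. A graph $G\in\mathcal G$ can be output
through just one pair $(G_0,F)$, its splitting. The first step produces $G_0$ with
probability $w(G_0)/\tilde Z$. The second produces $F$ with probability
$\prod_{K\in F}a(K)\big/\prod_{\text{candidates }K}(1+a(K))$. Multiplying by the
probability in the last step, we find that a trial outputs $G$ with probability
exactly
$$\frac{w(G)}{e^\Lambda\tilde Z}.$$
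The output therefore has distribution $\mu_k$ conditioned on $\mathcal G$. The set
$\mathcal G$ contains every $k$-bounded graph with a fragmented incidence graph, so
$\mu_k(\mathcal G)\ge1-n^{-c}$ by Theorem~\ref{thm:small}. This gives the bound on
total variation distance.

A trial succeeds with probability $\pi=\mu_k(\mathcal G)Z_k/(e^\Lambda\tilde Z)$. By
Lemma~\ref{lem:compare} this is at least $e^{-2\Lambda}/2=n^{-O(1)}$, so the expected
time is polynomial. By the Chernoff bound, polynomially many trials estimate $\pi$
within a factor $1\pm n^{-c}$ with probability at least $1-2^{-n}$. Multiplying by
$e^\Lambda\tilde Z$ estimates $Z_k$ within a factor $1\pm2n^{-c}$. Running the
algorithm with $c+1$ in place of $c$ removes the factor two.
\end{proof}

The theorem also solves the fitting problem. Suppose that a fixed number of
coefficients range over a box of bounded size, that the model is stable throughout
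the box with the same constants, and that the features are polynomially bounded. The
log-likelihood of an observed graph is then Lipschitz in the coefficients, with a
polynomial constant. Evaluating it on a grid of polynomial size finds coefficients
whose log-likelihood is within $n^{-c}$ of the maximum over the box.

\section{Shared Partners}
\label{sec:esp}

Let $q_e$ be the number of triangles containing an edge $e$. For a fixed \emph{decay}
$\alpha\ge0$, let $g(0)=0$ and $g(q)=e^\alpha(1-(1-e^{-\alpha})^q)$ for $q\ge1$. This
function is nondecreasing, with $g(1)=1$ and limit $e^\alpha$. The shared partner
statistic of~\cite{Hun,SPRH} is $\sum_eg(q_e)$. We study the model
\begin{equation}\label{eq:esp}
w(G)=n^{-e(G)}\exp\Bigl(\theta\sum_{e\in G}g(q_e)-\beta\,p_2(G)+\Phi(G)\Bigr).
\end{equation}
Here $\beta>0$ is fixed and $\theta$ may depend on $n$. The term $\Phi$ is any
statistic for which $\exp\Phi$ is local and which changes by $O(1)$ when an edge is
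toggled. It can include, with arbitrary fixed coefficients, the number of edges, the
number of edges between each pair of types, the number of vertices of a given degree,
and the geometrically weighted degree statistic. Define
$$\tau=\min_{q\ge1}\frac{q}{(q+2)\,g(q)},\qquad t=\theta-\tau\ln n .$$
The ratio tends to $e^{-\alpha}$ and is smaller than this limit for large $q$, so the
minimum exists and $\tau e^\alpha<1$. If $\alpha\le\ln2$ then $g(2)\le3/2$,
$g(3)\le7/4$ and $g\le2$, and it follows that $\tau=1/3$.

We take $\ell=3$, so that every triangle lies inside one block. Removing a block $K$
leaves $q_e$ unchanged on all other edges and destroys at least $p_2(K)$ two-edge
paths. If $t$ is bounded above, there is therefore a constant $A\ge1$ such that
\begin{equation}\label{eq:ratio}
\frac{w(G)}{w(G-K)}\le A^{e(K)}\,n^{-y(K)}\,e^{-\beta p_2(K)},
\qquad y(K)=\sum_{e\in K}\bigl(1-\tau g(q_e)\bigr).
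\end{equation}
We will compare $y(K)$ with the number of long-range choices needed to specify $K$. A
\emph{seed} of $K$ is a spanning subgraph from which $K$ can be obtained by repeatedly
adding an edge that closes a triangle. Such additions never join two components, so
every seed of a block is connected.

\begin{lemma}\label{lem:seed}
There are constants $\gamma>0$ and $k_0$, depending only on $\alpha$, such that every
block $K$ has a seed with at most $y(K)$ edges, and every block with $v(K)>k_0$ has a
seed with at most $y(K)-\gamma\,e(K)$ edges.
\end{lemma}

The proof is in Appendix~II.

\begin{theorem}\label{thm:esp}
Suppose that $\theta\le\tau\ln n+O(1)$. For every fixed $c$, we can sample from the
model~(\ref{eq:esp}) within total variation distance $n^{-c}$, and approximate its
normalizing constant within a factor $1\pm n^{-c}$ with high probability, in expected
polynomial time.
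\end{theorem}

\begin{proof}
Seeds are connected, so $y(K)\ge v(K)-1$. By~(\ref{eq:ratio}), the weight is stable
for every constant $k$, with $C=A^{\binom k2}$. By Theorem~\ref{thm:main}, it suffices
to show that for any fixed $c$ there is a $k$ for which the graph is $k$-bounded with
probability at least $1-n^{-c}$.

The map $G\mapsto G-K$ is injective on graphs having $K$ as a block. So the right
side of~(\ref{eq:ratio}) bounds the probability that $K$ is a block. We sum this bound
over all possible blocks on $V$ with more than $k\ge k_0$ vertices. For each of them,
fix a seed $S$ with $f\le y(K)-\gamma e(K)$ edges.

Consider the following random process, started from $S$. While some unexamined
nonadjacent pair has a common neighbor, examine the first such pair and add it as an
edge with probability $1-e^{-\beta}$. Let $\rho_S(K)$ be the probability that the
result is $K$. If every decision agrees with $K$, then the result is $K$, because $S$
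is a seed. In that case each examined pair is the pair of ends of a two-edge path of
$K$. Hence $\rho_S(K)\ge(1-e^{-\beta})^{e(K)}e^{-\beta p_2(K)}$.

Put $A'=A/(1-e^{-\beta})$. Since $e(K)\ge\max(f,k)$, and $8A'n^{-\gamma}\le1$ for
large $n$, the probability that $K$ is a block is at most
$$(A'n^{-\gamma})^{e(K)}\,n^{-f}\rho_S(K)\le(8A'n^{-\gamma})^k\,(8n)^{-f}\rho_S(K).$$
For fixed $S$, the values $\rho_S(K)$ sum to at most one. There are at most $n(4n)^f$
connected graphs with $f$ edges on subsets of $V$. Indeed, a depth-first traversal is
specified by its start, a pattern of $f$ forward and $f$ backward steps, and the
destination of each forward step. Summing over $f\ge1$ gives at most
$n(8A'n^{-\gamma})^k$. This is at most $n^{-c}$ when $k\ge(c+2)/\gamma$ and $n$ is
large.
\end{proof}

The proof uses only an upper bound on the increase in $\Phi$ when an edge is added.
It therefore also covers models in which a constant cap on the degrees replaces the
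penalty. For these, add $\beta p_2(G)$ to $\Phi$ on graphs that obey the cap, and set
$\Phi=-\infty$ on all others.

\section{When is the Shared Partner Model Sparse and Clustered?}
\label{sec:window}

Theorem~\ref{thm:esp} stops at $\tau\ln n+O(1)$. We show that this is exactly where
the model stops being sparse, and that the top of this range gives the clustering for
which the statistic was designed.

\begin{theorem}\label{thm:window}
In the model~(\ref{eq:esp}), let $t=\theta-\tau\ln n$.
\begin{itemize}
\item[(a)] If $t$ is bounded above, the expected numbers of edges and of two-edge
paths are $O(n)$. If $t\to-\infty$, the expected number of triangles is $o(n)$.
\item[(b)] If $t$ is bounded, then for every $\eta>0$ there is an $\epsilon>0$ such
that, for large $n$, with probability at least $1-\eta$ the graph has at least
$\epsilon n$ triangles and at most $n/\epsilon$ two-edge paths. Its clustering
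coefficient is then at least $3\epsilon^2$.
\item[(c)] If $t\to\infty$, the average degree tends to infinity in probability.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), choose $k$ as in the proof of Theorem~\ref{thm:esp}, with $c=3$. Graphs that
are not $k$-bounded contribute $O(1)$ to each expectation. Under $\mu_k$, the expected
numbers of blocks and of pairs of blocks sharing a vertex are $O(n)$, by
Lemma~\ref{lem:embed} in Appendix~I. This bounds the numbers of edges and two-edge
paths. When $t\le0$, the bound~(\ref{eq:ratio}) can be multiplied by $e^t$ for every
block that contains a triangle. The expected number of triangles is then
$O(1+e^tn)$.

Now let $t$ be bounded below, so that $\theta\ge0$ for large $n$. Let $q$ attain the
minimum defining $\tau$, and put $j=q+2$, so that $1-\tau g(q)=2/j$. Fix $d\ge1$, and
let $Q(G)$ count the $j$-cliques all of whose vertices have degree at most $4d+j$.
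Always $Q(G)=O_d(n)$, and the number of triangles is $\Omega_d(Q(G))$.

Suppose that $G$ has at most $dn$ edges. At least half of its vertices have degree at
most $4d$, and these contain $\Omega_d(n^j)$ independent sets $U$ of size $j$. Add a
clique on $U$ to obtain $G'$. Each new edge lies in at least $q$ triangles, no old
edge loses a triangle, and $p_2$ and $\Phi$ change by $O_d(1)$. With
$\kappa=\binom j2g(q)$, we get
$$w(G')/w(G)\ge\Omega_d(1)\,n^{-\binom j2}e^{\kappa\theta}
=\Omega_d(n^{1-j}e^{\kappa t}).$$
Also $Q(G')\le Q(G)+O_d(1)$, and each $G'$ arises from at most $Q(G')$ pairs $(G,U)$.
Summing over the pairs with $Q(G)\le z$ gives
$$\Pr[e(G)\le dn\text{ and }Q(G)\le z]\cdot\Omega_d(ne^{\kappa t})\le z+O_d(1).$$
For (c), take $z$ to be the largest possible value of $Q$. This gives
$\Pr[e(G)\le dn]=O_d(e^{-\kappa t})\to0$ for every $d$. For (b), use (a) and Markov's
inequality to choose $d$ such that $e(G)$ and $p_2(G)$ are both at most $dn$ with
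probability at least $1-\eta/2$. Then take $z$ to be a sufficiently small multiple of
$n$.
\end{proof}

One might expect that bounding the reward of each edge is enough to prevent
degeneracy, making the penalty unnecessary. A single vertex of high degree defeats
this expectation, because it places every other edge in a triangle.

\begin{theorem}
If $\beta=0$ and $\theta=\tau\ln n+O(1)$, then with probability $1-o(1)$ the
model~(\ref{eq:esp}) has $\Omega(n^{1+\tau}/\log n)$ edges.
\end{theorem}

\begin{proof}
Normalize the empty graph to have weight one. Consider the graphs in which a fixed
vertex is adjacent to all others. The edges at that vertex contribute a factor of at
least $\exp(-O(n\log n))$, and each further edge contributes
$\Omega(e^\theta/n)=\Omega(n^{\tau-1})$. Hence
$$Z\ge\exp(-O(n\log n))\,\bigl(1+\Omega(n^{\tau-1})\bigr)^{\binom{n-1}2}
=\exp\Omega(n^{1+\tau}).$$
The graphs with at most $m$ edges have total weight $\exp O(m\log n)$. This is $o(Z)$
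when $m$ is a small enough multiple of $n^{1+\tau}/\log n$.
\end{proof}

\section{Discussion}

We have shown that stable local ERGMs can be sampled, normalized and fitted in
polynomial time, whether or not local Markov chains mix for them. With a penalty on
two-edge paths, the shared partner model can be sampled whenever it is sparse, and it
has a window of coefficients in which it is also clustered.

Several questions remain. Our exponent grows with the number of light colors; can it
be made independent of the model? Does an edge-toggling chain mix in polynomial time
for~(\ref{eq:esp}) when $\Phi$ is just a multiple of the number of edges? Stability
forces the maximum degree to be $O(\log n)$ with high probability, so our results do
not reach the scale-free networks studied in~\cite{ES}. It would be interesting to
find a version that allows a few very large degrees, as the $h$-index does. Directed
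networks and continuous vertex attributes are also left for future work.

\begin{thebibliography}{99}
\bibitem{BDE} M.~J. Bannister, W.~E. Devanny, and D.~Eppstein. ERGMs are hard.
arXiv:1412.1787, 2014.
\bibitem{BBS} S.~Bhamidi, G.~Bresler, and A.~Sly. Mixing time of exponential random
graphs. \emph{Ann. Appl. Probab.} 21, 2011.
\bibitem{BJR} B.~Bollob\'as, S.~Janson, and O.~Riordan. Sparse random graphs with
clustering. \emph{Random Structures \& Algorithms} 38, 2011.
\bibitem{BC} C.~Bordenave and P.~Caputo. Large deviations of empirical neighborhood
distribution in sparse random graphs. \emph{Probab. Theory Related Fields} 163, 2015.
\bibitem{BNN} G.~Bresler, D.~Nagaraj, and E.~Nichani. Metastable mixing of Markov
chains: efficiently sampling low temperature exponential random graphs.
arXiv:2208.13153, 2022.
\bibitem{CHH} S.~Chakraborty, R.~van der Hofstad, and F.~den Hollander. Tame sparse
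exponential random graphs. Preprint, 2024.
\bibitem{CD} S.~Chatterjee and P.~Diaconis. Estimating and understanding exponential
random graph models. \emph{Ann. Statist.} 41, 2013.
\bibitem{CoD} N.~A. Cook and A.~Dembo. Typical structure of sparse exponential random
graph models. arXiv:2208.06397, 2022.
\bibitem{DFFV} M.~Dyer, A.~Flaxman, A.~Frieze, and E.~Vigoda. Randomly coloring sparse
random graphs with fewer colors than the maximum degree. \emph{Random Structures \&
Algorithms} 29, 2006.
\bibitem{EGST} D.~Eppstein, M.~T. Goodrich, D.~Strash, and L.~Trott. Extended dynamic
subgraph statistics using $h$-index parameterized data structures. \emph{Theoret.
Comput. Sci.} 447, 2012.
\bibitem{ES} D.~Eppstein and E.~S. Spiro. The $h$-index of a graph and its application
to dynamic subgraph statistics. arXiv:0904.3741, 2009.
\bibitem{FS} O.~Frank and D.~Strauss. Markov graphs. \emph{J. Amer. Statist. Assoc.}
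81, 1986.
\bibitem{HHH} K.~Hanauer, M.~Henzinger, and Q.~C. Hua. Fully dynamic four-vertex
subgraph counting. \emph{Proc. SAND}, 2022.
\bibitem{Hun} D.~R. Hunter. Curved exponential family models for social networks.
\emph{Social Networks} 29, 2007.
\bibitem{JPPS} M.~Jenssen, W.~Perkins, A.~Potukuchi, and M.~Simkin. Sampling and
counting triangle-free graphs near the critical density. arXiv:2410.22951, 2024.
\bibitem{KN} B.~Karrer and M.~E.~J. Newman. Random graphs containing arbitrary
distributions of subgraphs. \emph{Phys. Rev. E} 82, 2010.
\bibitem{KHM} P.~N. Krivitsky, M.~S. Handcock, and M.~Morris. Adjusting for network
size and composition effects in exponential-family random graph models.
\emph{Statistical Methodology} 8, 2011.
\bibitem{KK} P.~N. Krivitsky and E.~D. Kolaczyk. On the question of effective sample
size in network modeling: an asymptotic inquiry. \emph{Statistical Science} 30, 2015.
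\bibitem{MS} E.~Mossel and A.~Sly. Rapid mixing of Gibbs sampling on graphs that are
sparse on average. \emph{Random Structures \& Algorithms} 35, 2009.
\bibitem{Sch} M.~Schweberger. Instability, sensitivity, and degeneracy of discrete
exponential families. \emph{J. Amer. Statist. Assoc.} 106, 2011.
\bibitem{Sni} T.~A.~B. Snijders. Markov chain Monte Carlo estimation of exponential
random graph models. \emph{J. Social Structure} 3, 2002.
\bibitem{SPRH} T.~A.~B. Snijders, P.~E. Pattison, G.~L. Robins, and M.~S. Handcock.
New specifications for exponential random graph models. \emph{Sociological
Methodology} 36, 2006.
\bibitem{WP} S.~Wasserman and P.~Pattison. Logit models and logistic regressions for
social networks I. \emph{Psychometrika} 61, 1996.
\end{thebibliography}

\section*{Appendix I: Proof of Theorem~\ref{thm:small}}

We need a first-moment bound and a fact about trees. An \emph{embedding} of a
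bipartite graph in $I(G)$ is an injective map that preserves links and the two kinds
of nodes.

\begin{lemma}\label{lem:embed}
There is a constant $C_1\ge1$ with the following property. For a connected simple
bipartite graph $T$ with $s\ge2$ nodes and cycle rank $x$, the expected number of
embeddings of $T$ in $I(G)$, under $\mu_k$, is at most $C_1^sn^{1-x}$.
\end{lemma}

\begin{proof}
Deleting given distinct blocks $K_1,\dots,K_m$ is injective on the graphs that have
them all as blocks. So by~(\ref{eq:stable}), they are all blocks with probability at
most $\prod_ia(K_i)$. For $i\ge1$ given vertices, the sum of $a(K)$ over the possible
blocks containing them is at most
$\sum_{i\le j\le k}2^{\binom j2}n^{j-i}Cn^{1-j}\le C_1n^{1-i}$.
Each vertex node of $T$ has at most $n$ possible images, and each block node of degree
$i$ then contributes at most $C_1n^{1-i}$. The total exponent of $n$ is the number of
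nodes minus the number of links, which is $1-x$.
\end{proof}

\begin{lemma}\label{lem:tree}
There is a constant $\epsilon>0$ with the following property. Let a rooted tree have
$s$ nodes, with $b_u$ children at node $u$. If every node is within distance $L+1$ of
a set of at most $\epsilon s$ nodes, then $\prod_ub_u!\ge(8C_1)^s$.
\end{lemma}

\begin{proof}
Suppose that $\prod_ub_u!<(8C_1)^s$. Since $b!\ge(b/e)^b$, for any $m\ge3$ the nodes
with more than $m$ children have at most $s\ln(8C_1)/\ln(m/e)$ children in total. A
set of at most $\sigma s$ nodes, together with its neighbors, therefore has size at
most
$$\Bigl((m+2)\sigma+\frac{\ln(8C_1)}{\ln(m/e)}\Bigr)s .$$
With $m=\sigma^{-1/2}$, the coefficient of $s$ tends to zero with $\sigma$. Apply this
bound $L+1$ times, starting from a small enough $\epsilon$. It shows that fewer than
$s$ nodes are within distance $L+1$ of the given set, a contradiction.
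\end{proof}

We now prove Theorem~\ref{thm:small}, with $D=\max(k,\lceil4/\epsilon\rceil)$.

\begin{proof}
A vertex node of degree at least $d$ gives $d!$ embeddings of a star with $d$ leaves.
By Lemma~\ref{lem:embed}, some node has degree above $\ln n$ with probability
$n^{-\omega(1)}$. Assume from now on that none does.

For a heavy node $u$, let $N_u$ be the subgraph formed by the links with an end within
distance $L$ of $u$. It is connected and has at most $(\ln n)^{L+2}$ nodes. Every
piece with more than one node is a union of such subgraphs.

Suppose that some piece violates one of the two size bounds. Build it up by adding
these subgraphs one at a time, keeping the union connected. Stop when the piece is
complete or the union has more than $s_0$ nodes. We obtain a connected graph
$T=\bigcup_{u\in M}N_u$ with $s\le s_1=s_0+(\ln n)^{L+2}$ nodes and cycle rank $x$,
where $s>s_0$ or $x>c+3$. Call such a graph a \emph{witness}.

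Extend a breadth-first forest of $T$ grown from $M$ to a spanning tree, and root the
tree at a vertex node. In this tree every node is within distance $L+1$ of $M$. Each
ordering of the children of its nodes gives a different pair consisting of a pattern
and an embedding of it in $I(G)$. Here a pattern is an ordered rooted tree on $s$
nodes with $x$ additional links, and there are at most $4^ss^{2x}$ patterns.

If $x\le s$, then $T$ has fewer than $2s$ links. The nodes of $M$ have degree above
$D$ in $T$, so $|M|\le4s/D\le\epsilon s$. By Lemma~\ref{lem:tree}, the witness gives
at least $(8C_1)^s$ pairs. By Lemma~\ref{lem:embed}, the expected number of witnesses
with these values of $s$ and $x$ is at most $n2^{-s}(s^2/n)^x$. If $x>s$, we count
just one pair per witness and obtain the bound $n(4C_1)^s(s^2/n)^x$. In both cases the
expected number is at most
$$n\,2^{-s}\,(8C_1s_1^2/n)^x .$$
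The sum of this over $s>s_0$ and all $x$ is $O(n^{-c-2})$. Since $s_1$ is
polylogarithmic, so is the sum over $x>c+3$ and all $s$. The total probability of
failure is therefore at most $n^{-c}$ for large $n$.
\end{proof}

\section*{Appendix II: Proof of Lemma~\ref{lem:seed}}

We choose the seed using a random order of the vertices, as in the well-known proof of
the Caro--Wei bound on independent sets. All adjacencies below are in $K$.

\begin{proof}
Order the vertices of $K$ uniformly at random. Call an edge $vu$, with $v$ earlier
than $u$, \emph{forced} if at least one of the following holds:
\begin{itemize}
\item[(1)] Some common neighbor of $u$ and $v$ precedes $v$.
\item[(2)] Some common neighbor $x$ of $u$ and $v$ precedes $u$, and some common
neighbor $z$ of $u$ and $x$ precedes $v$.
\end{itemize}
Call the other edges \emph{free}.

The free edges form a seed. To see this, process the vertices in order, so that
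processing $v$ makes present all edges at $v$ and all edges between its neighbors.
Edges from $v$ to earlier vertices are already present. Take the edges $vu$ to later
vertices in the order of $u$. Free edges and edges satisfying (1) are already present.
For an edge satisfying (2), the edge $ux$ is present because $z$ has been processed,
and $vx$ is present because $x$ precedes $u$. So $vu$ closes a triangle. Once all
edges at $v$ are present, each edge between its neighbors also closes a triangle.

An edge with $q$ common neighbors fails (1) exactly when one of its ends is first
among these $q+2$ vertices. This has probability $2/(q+2)$. Call $uv$ a \emph{rim
edge} if, for one of the two ways of naming its ends, there is a common neighbor $x$
of $u$ and $v$, and a common neighbor $z\ne v$ of $u$ and $x$ that is not adjacent to
$v$. In that case, add $z$ to the $q+2$ vertices above. With probability at least
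$(q+3)^{-3}$, the first three of these vertices are $z,v,x$ in that order, and then
the edge fails (1) but satisfies (2).

The definition of $\tau$ gives $1-\tau g(q)\ge2/(q+2)$ for all $q\ge0$. Thus each edge
$e$ is free with probability at most $1-\tau g(q_e)$. The expected number of free
edges is at most $y(K)$, which proves the first claim.

Choose an integer $q_0\ge1$ with $2/(q_0+2)\le(1-\tau e^\alpha)/2$. Call an edge $e$
\emph{slack} if $q_e>q_0$ or $e$ is a rim edge. A slack edge is free with probability
at most $1-\tau g(q_e)-\gamma_1$, where
$$\gamma_1=\min\bigl((1-\tau e^\alpha)/2,\ (q_0+3)^{-3}\bigr).$$
Let $k_0=q_0+2$, and suppose that $v(K)>k_0$. We show that every edge $uv$ that is not
slack shares a triangle with a rim edge $e'$ having $q_{e'}\le q_0$.

First, let $x$ be a common neighbor of $u$ and $v$. As $uv$ is not a rim edge, every
common neighbor of $u$ and $x$ other than $v$ is adjacent to $v$. Hence
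$q_{ux}\le q_{uv}\le q_0$, and likewise $q_{vx}\le q_0$. So it suffices to find any
rim edge that shares a triangle with $uv$.

Let $X$ be a maximal clique containing $u$ and $v$. It has at most $k_0$ vertices, so
it is not all of $K$. Since $K$ is a single block, some triangle has an edge $xx'$ in
$X$ and its third vertex $z$ outside $X$. Suppose that $z$ is not adjacent to one of
$u$ and $v$, say $u$. Then $u\notin\{x,x'\}$ and $ux$ is a rim edge. This edge differs
from $uv$, which is not a rim edge, so the two share the triangle $uvx$. Suppose
instead that $z$ is adjacent to both $u$ and $v$. By maximality, some $x''\in X$ is not
adjacent to $z$. Then $ux''$ is a rim edge in the triangle $uvx''$.

An edge $e'$ with $q_{e'}\le q_0$ shares a triangle with at most $2q_0$ other edges.
So at least $e(K)/(2q_0+1)$ edges are slack. The expected number of free edges is
therefore at most $y(K)-\gamma\,e(K)$, where $\gamma=\gamma_1/(2q_0+1)$, and some
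order attains this bound.
\end{proof}

\end{document}
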